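# Defining relations for the birational automorphisms of quartic Hessian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a presentation of the group of birational automorphisms of a general Hessian quartic surface. It has 17 generators and 87 relations, and no presentation has fewer generators or fewer relations. The result holds for every Hessian quartic in Sylvester form with Picard number 16, in every characteristic. We also show that the finite subgroups are elementary abelian of order dividing 8, and that the virtual cohomological dimension is 5.

## 0. Introduction

Let $H$ be the Hessian of a cubic surface in Sylvester form. It is the quartic surface given, after clearing denominators, by

$$y_1+\dots+y_5=0,\qquad \frac{\lambda_1}{y_1}+\dots+\frac{\lambda_5}{y_5}=0,\qquad \lambda_i\ne0. \tag{0.1}$$

In general $H$ has ten nodes and ten lines. Its minimal resolution $X$ is a K3 surface with Picard number $\rho\ge16$, and $\operatorname{Bir}(H)=\operatorname{Aut}(X)$. Dolgachev and Keum [DK] proved that, for a very general complex $H$, this group is generated by 38 involutions. These are an Enriques involution $\tau$, the ten projections from the nodes, and 27 inversions of elliptic pencils. Shimada [Sh] found a presentation of the automorphism group of the Enriques surface $X/\langle\tau\rangle$, whose generators come from the ten projections. As far as we know, neither the relations of $\operatorname{Bir}(H)$ nor its least number of generators had been determined.

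In this paper we present $\operatorname{Bir}(H)$ by 17 involutions and 87 relations, and prove that both numbers are the least possible (Theorems 5.4, 5.5 and 7.3). We only assume that $H$ has ten singular points and that $\rho=16$. The ground field may have any characteristic. If $\rho>16$ but $H$ has no additional lines or conics, the same group is the stabilizer of the lattice spanned by the ten lines and ten exceptional curves. We do not determine all of $\operatorname{Bir}(H)$ in that case.

We start from the polyhedron with 84 walls obtained in [DK] by the method of Borcherds [Bo] and Kondō [Ko]. The relations come from its faces of codimension two. This principle, due to Poincaré, was applied to other surfaces with the help of a computer in [Sh] and [DS]. Here we identify the walls with edges and coloured polygons on five vertices, which lets us compute all angles by hand. We also use the decomposition of a projection into a transposition and a reflection. For the Enriques surface it is due to Dolgachev [Do]; see also [AD]. The relations that involve only the projections are Shimada's.

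## 1. Some facts about the pentahedron

Let $k$ be an algebraically closed field. We call (0.1) a Hessian quartic also in characteristics 2 and 3. The letters $e,f$ denote *edges*, that is, two-element subsets $ij$ of $\{1,\dots,5\}$. The following classical facts can be read off from (0.1) in any characteristic.

1. The surface contains the ten lines $L_{ij}:y_i=y_j=0$. The point $P_e$ where the three coordinates outside $e$ vanish is an ordinary node. Any other singular point has all $y_i\ne0$, and such a point of $H$ is singular exactly when $\lambda_i/y_i^2$ is independent of $i$. **We always assume that the $P_e$ are the only singular points.**

2. Let $T_e\subset X$ be the proper transform of $L_e$, and $N_e$ the exceptional curve over $P_e$. These are $(-2)$-curves. We have $T_e\cdot N_f=1$ if $e\cap f=\emptyset$, and all other pairs are disjoint.

3. The class of a plane section is $\eta=\sum_{e\ni i}T_e+\sum_{e\not\ni i}N_e$, for each $i$.

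4. The involution $\tau:y_i\mapsto\lambda_i/y_i$ exchanges $T_e$ and $N_e$.

The class
$$\omega=\eta+\tau\eta=\sum_e(T_e+N_e)$$
has degree 1 on each of the twenty curves. It is ample, because $\eta$ and $\tau\eta$ are nef and big, and $\eta$ has degree zero only on the $N_e$.

## 2. The Picard lattice

Let $S\subset\operatorname{Pic}(X)$ be spanned by the twenty curves. By the Hodge index theorem it is nondegenerate, so it depends only on their intersection matrix. It has rank 16, and $D=S^*/S$ has order 48 ([DK], Section 3). Write $D=D_2\oplus D_3$ for the primary decomposition. A *root* is a lattice vector of square $-2$.

The group $\Sigma=\mathfrak S_5\times\langle\tau\rangle$ acts on $S$ by permuting the curves. We write $t_e$ for the transposition of the ends of $e$.

A vector $x\in S_{\mathbb Q}$ is determined by the two weighted graphs
$$x^T=\sum(x\cdot T_e)\,e,\qquad x^N=\sum(x\cdot N_e)\,e,$$
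and we write $x=(x^T,x^N)$. It lies in $S^*$ exactly when the weights are integers. Put $u=x^T+x^N$ and $v=x^T-x^N$. Let $d(u)\in\mathbb Q^5$ be the vector of weighted vertex degrees of $u$.

**Lemma 2.1.** *The pairs that occur are those for which all five degrees of $v$ are equal. If $2\kappa$ is this common degree and $\langle\ ,\ \rangle$ is the standard dot product, then*
$$x\cdot x'=\tfrac18\langle d(u),d(u')\rangle-\tfrac12\langle u,u'\rangle-\tfrac16\bigl(\langle v,v'\rangle-\kappa\kappa'\bigr).\tag{2.1}$$

*Proof.* These pairs form a $\Sigma$-invariant space of dimension 16. It contains $T_{12}=(-2\cdot12,\ 34+35+45)$, so it equals $S_{\mathbb Q}$.

By symmetry it suffices to check (2.1) for $x'=T_{12}$. Then $d(u')=(-2,-2,2,2,2)$ and $\kappa'=-1$. Put $\bar u=u_{34}+u_{35}+u_{45}$, and define $\bar v$ likewise. The first two terms give
$$\tfrac12(\bar u-u_{12})+(u_{12}-\tfrac12\bar u)=\tfrac12u_{12}.$$
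Equality of the degrees of $v$ gives $\bar v=v_{12}+\kappa$, so the third term is $\frac12v_{12}$. The sum is $x\cdot T_{12}$. ∎

We introduce three $\Sigma$-orbits in $S^*$:

- the 10 vectors $a_e=(e,e)$;
- the 30 *quadrangles* $b_{ijkl}=(ij+kl,\ jk+li)$, with $i,j,k,l$ distinct;
- the 24 *pentagons* $c=(C,0)$ and $c=(0,C)$, where $C$ is a cycle of length five.

Let $\mathcal R$ be the set of these 64 vectors, and put $c_0=(12+23+34+45+51,\ 0)$. Quadrangles and pentagons are called *polygons*. A side of a polygon $r$ is *red* if it occurs in $r^T$, and *blue* if it occurs in $r^N$. We write $V(r)$ for its set of vertices.

**Lemma 2.2.** *We have $a_e^2=-1$ and $b^2=c^2=-\frac23$, while $\omega\cdot a_e=2$, $\omega\cdot b=4$, $\omega\cdot c=5$. Two distinct vectors of $\mathcal R$ have nonnegative product. They span a negative definite plane only in the following cases:*

| | pair | condition | product |
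|---|---|---|---|
| (i) | $a_e,\ a_f$ | $e,f$ disjoint | $0$ |
| (ii) | $a_e,\ a_f$ | $e,f$ adjacent | $1/2$ |
| (iii) | $a_e,\ r$ | $e$ a side of the polygon $r$ | $0$ |
| (iv) | $a_e,\ b$ | $e\not\subset V(b)$ | $1/2$ |
| (v) | $b,\ t_eb$ | $e\not\subset V(b)$ | $1/6$ |
| (vi) | $b,\ c$ | three common sides, on two of which the colours agree | $1/3$ |

*Proof.* The product with $\omega$ is the sum of all weights. Formula (2.1) gives
$$a_e\cdot a_f=\tfrac12|e\cap f|-2\delta_{ef},\qquad a_e\cdot r=\tfrac12|e\cap V(r)|-\epsilon,\tag{2.2}$$
where $\epsilon=1$ if $e$ is a side of $r$ and $\epsilon=0$ otherwise. This settles the pairs containing some $a_e$.

Suppose that two polygons have $\mu$ common sides on which the colours agree, and $\mu'$ on which they differ. Then
$$r\cdot r'=\tfrac12|V(r)\cap V(r')|-\tfrac23\mu-\tfrac13\mu'+\tfrac16\kappa\kappa',\tag{2.3}$$
where $\kappa$ is $0$, $1$, $-1$ for a quadrangle, a red pentagon and a blue pentagon respectively. We look for products less than $\frac23$.

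For distinct quadrangles on the same vertices, $(\mu,\mu')$ is $(2,0)$, $(0,2)$ or $(0,4)$, and the product is at least $\frac23$. If the vertex sets differ, each quadrangle has one red and one blue side in the common triangle. Then $(\mu,\mu')$ is $(2,0)$, $(0,2)$, $(1,0)$ or $(0,1)$. The first case is (v), and the others give at least $\frac56$.

For a quadrangle and a pentagon, $\mu,\mu'\le2$ and $\mu+\mu'\le3$. Only $(2,1)$ gives less than $\frac23$. Distinct pentagons of the same colour have $\mu\le3$, and pentagons of different colours have $\mu=0$, $\mu'\le5$. Both give at least $\frac23$. ∎

**Lemma 2.3.**

(a) *The rule $a_e\mapsto e$ identifies $D_2$ with the group of even subsets of $\{1,\dots,5\}$. Any pentagon generates $D_3$, on which $\tau$ and the $t_e$ act as $-1$.*

(b) *In case* (vi), *the vector $c+2b$ is a root of $S$.*

(c) *Up to $\mathfrak S_5$, every nonzero class of $D$ contains one of*
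$$a_{12}-a_{34},\qquad a_{12}+a_{23}-b_{1234},\qquad a_{12},\qquad b_{1234},\qquad c_0.\tag{2.4}$$
*Their squares are $-2,-\frac53,-1,-\frac23,-\frac23$. The first two are orthogonal to $\omega$. The last three have products $1,2,2$ with $\eta$.*

*Proof.* (a) Comparing weights gives
$$2a_{12}=\sum_{k=3}^5(T_{1k}+N_{2k})-T_{12}-N_{12}\in S.$$
Modulo $\mathbb Z$, the product $a_e\cdot a_f$ is $\frac12|e\cap f|$. This form is nondegenerate on the sixteen even subsets, and $|D_2|=16$. The first assertion follows.

By (2.2) a pentagon $c$ is orthogonal to $D_2$, and $c\notin S$. So it generates $D_3$. If $e$ is a side of $c$, then $c\cdot t_ec=c\cdot\tau c=\frac23\not\equiv c^2\pmod{\mathbb Z}$. Hence $t_e$ and $\tau$ act nontrivially on $D_3$.

(b) The vector $c+2b$ has square $-2$, is orthogonal to $c$, and has integral product with every $a_e$. By (a) it lies in $S$.

(c) Every even subset is fixed by a transposition. So an orbit in $D$ is determined by the size of the subset and by whether the component in $D_3$ vanishes. By (2.2) the subset attached to $b$ is $V(b)$. Its component in $D_3$ is nonzero since $b^2=-\frac23$. Thus (2.4) meets all five nonzero orbits. The numerical assertions follow from Lemma 2.2 and the formula for $\eta$. ∎

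## 3. The polyhedron of Dolgachev and Keum

Let $V^+$ be the component of $\{x\in S_{\mathbb R}:x^2>0\}$ containing $\omega$. The hyperplanes orthogonal to the roots of $S$ cut it into regions. Let $P$ be the closure in $V^+$ of the region containing $\omega$. Put
$$A=\{\gamma\in O(S):\gamma P=P\},\qquad G=\{\gamma\in A:\gamma\text{ acts as }\pm1\text{ on }D\}.$$
Equivalently, $G$ is the kernel of the action of $A$ on $D_2$. We use the following statement about the lattice $S$.

**Theorem 3.1** ([DK], Sections 7 and 8; see also [Sh], Section 6). *There is a primitive embedding of $S$ in the even unimodular lattice $L$ of signature $(1,25)$ such that a fundamental chamber of the reflection group of $L$ meets $V^+$ in*
$$P'=\{x\in V^+: x\cdot T_e\ge0,\ x\cdot N_e\ge0,\ x\cdot r\ge0\text{ for all }e\text{ and all }r\in\mathcal R\}.$$
*The stabilizer of $P'$ in $O(S)$ is $\Sigma$, and its elements extend to isometries of $L$.*

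In [DK] the $a_e$ are the vectors of type (2), the pentagons are those of types (1a) and (1b), and the quadrangles are those of types (3a) and (3b). They are counted in Remark 8.4 there, and the weights of a representative of each type are computed after Lemma 8.5.

The roots of $L$ that are not orthogonal to $S$ define a locally finite arrangement of hyperplanes in $V^+$. We call its closed regions *chambers*. Then $P'$ is a chamber, and $P$ is a union of chambers.

Every isometry of $S$ preserving $V^+$ permutes the chambers. Indeed, it permutes the five nonzero isotropic classes of $D_2$, which are the four-element subsets and generate $D_2$. After composition with an element of $\mathfrak S_5$ it therefore acts as $\pm1$ on $D$. It then extends to $L$ by $\pm1$ on $S^\perp$.

## 4. Involutions

We attach an involution $\sigma_r$ to each $r\in\mathcal R$. For $r=a_e$ and $r=c$ it is the reflection
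$$s_e(x)=x+2(x\cdot a_e)a_e,\qquad \phi_c(x)=x+3(x\cdot c)c.$$
These preserve $S$, since $2a_e,3c\in S$. By (2.2), $\phi_c$ acts trivially on $D_2$, and $s_e$ acts on $D_2$ as $t_e$ does. We put
$$p_e=t_es_e=s_et_e.$$

Now let $b$ be a quadrangle with omitted vertex $m$. Sixteen of the twenty curves are orthogonal to $b$. They span $b^\perp$, because by Lemma 2.1 a vector orthogonal to all sixteen is a multiple of $b$. Permute them as follows:

- exchange $T_{im}$ and $T_{jm}$ for each red side $ij$;
- exchange $N_{im}$ and $N_{jm}$ for each blue side $ij$;
- exchange $T_e$ with $T_f$, and $N_e$ with $N_f$, where $e,f$ are the diagonals;
- fix the remaining four curves.

This permutation preserves intersection numbers, so it defines an isometry of $b^\perp$. Let $\sigma_b=g_b$ be its extension with $g_b(b)=-b$. By construction, $\gamma\sigma_r\gamma^{-1}=\sigma_{\gamma r}$ for $\gamma\in\Sigma$ and $r\in\mathcal R$.

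**Lemma 4.1.** *The involution $g_b$ preserves $S$ and acts trivially on $D_2$. Moreover*
$$g_b(a_e)=a_e\ \text{ if $e$ is a side of $b$},\qquad g_b(a_e)=b+t_eb\ \text{ if }e\not\subset V(b).\tag{4.1}$$

*Proof.* Take $b=b_{1234}$. A vector of $b^\perp$ is determined by its products with the sixteen curves. For the vectors below these products are 0 or 1, and we say that the vector *meets* the curves where it is 1.

The vector $a_{12}$ meets only $N_{12}$, so it is fixed. The vector $a_{15}+\frac34b$ meets $T_{15},N_{15}$. Its image meets $T_{25},N_{45}$, as does $t_{15}b+\frac14b$. By symmetry this proves (4.1).

The vector $T_{12}+\frac32b$ meets $N_{34},N_{35},N_{45}$. Its image meets $N_{34},N_{25},N_{15}$, as does $c+\frac12b$ for $c=(0,\ 15+52+23+34+41)$. So $g_b(T_{12})=c+2b$, which lies in $S$ by Lemma 2.3(b). The stabilizer of $b$ in $\Sigma$ is transitive on the four curves outside $b^\perp$. Hence $g_b$ preserves $S$.

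Finally, $(b+t_{15}b)\cdot a_f\equiv a_{15}\cdot a_f\pmod{\mathbb Z}$ for all $f$, by (2.2). So $g_b$ fixes the classes of $a_{15},a_{12},a_{23},a_{34}$, which generate $D_2$. ∎

**Lemma 4.2.** *For $r\in\mathcal R$, the chamber $\sigma_rP'$ is adjacent to $P'$ along $r^\perp$, and $\sigma_r\in A$. The involutions $\tau,p_e,g_b,\phi_c$ belong to $G$.*

*Proof.* Let $x$ be the orthogonal projection of $\omega$ to $r^\perp$. It is $\omega$ plus a positive multiple of $r$. So it has positive product with the other 83 vectors defining $P'$, and it lies in the interior of a wall. It is fixed by $\sigma_r$. For $r=b$ this holds because $x$ has product 1 with all sixteen curves.

Since $\sigma_r(r)=-r$, the chamber $\sigma_rP'$ lies on the other side of this wall. No root of $S$ is proportional to $r$. Hence $\sigma_rP'\subset P$ and $\sigma_r\in A$. The last assertion follows from the actions on $D_2$. ∎

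**Remark 4.3.** These isometries all appear in [DK], Sections 6 and 8. There $p_e$ is induced by the projection from $P_e$, and $\phi_c$ by the inversion of an elliptic pencil. The involution $g_b$ is the product of another inversion with two projections.

## 5. Relations

**Proposition 5.1.** *Let $A_0$ be the abstract group generated by involutions $s_e,g_b,\phi_c$ with the following relations:*

- *$(s_es_f)^2=1$ for disjoint edges, and $(s_es_f)^3=1$ for adjacent edges;*
- *$(s_e\sigma_r)^2=1$ when $e$ is a side of the polygon $r$;*
- *$g_bs_eg_b=g_{b'}s_eg_{b'}$ when $e\not\subset V(b)$ and $b'=t_eb$.*

*Then the natural map $A_0\rtimes\Sigma\to A$ is an isomorphism.*

*Proof.* The relations hold in $A$ by Lemma 2.2 and (4.1). In the last one, both sides are the reflection in $b+b'$.

A word $\sigma_{r_1}\cdots\sigma_{r_n}$ determines the gallery of successively adjacent chambers
$$P',\quad \sigma_{r_1}P',\quad \sigma_{r_1}\sigma_{r_2}P',\quad\dots$$
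Every gallery in $P$ starting at $P'$ arises in this way, because the walls $T_e^\perp,N_e^\perp$ lie on the boundary of $P$. Since $\Sigma$ is the stabilizer of $P'$, the map is onto.

For injectivity we must show that a word with closed gallery is trivial in $A_0$. The interior of $P$ is convex. So a closed gallery can be contracted by inserting and deleting backtracks, and circuits around faces of codimension two that meet the interior of $P$. It suffices to check that the word of a circuit around such a face of $P'$ is a relation. The face lies on exactly two walls, and Lemma 2.2 lists the possible pairs.

Case (vi) does not occur, since such a face is orthogonal to the root $c+2b$. In cases (i) and (iii) the angle is $\pi/2$, and each involution fixes the other vector. The word is $(\sigma_r\sigma_{r'})^2$. In case (ii) we have two mirrors at the angle $\pi/3$, and the word is $(s_es_f)^3$.

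In cases (iv) and (v), denote a face by its pair of vectors. Each $\sigma_r$ preserves its own wall $P'\cap\sigma_rP'$. By (4.1) the faces are matched as follows:
$$(a_e,b)\ \xleftrightarrow{\ g_b\ }\ (b,b')\ \xleftrightarrow{\ g_{b'}\ }\ (b',a_e).$$
The reflection $s_e$ fixes the two outer faces. Their angle $\theta$ satisfies $\cos^2\theta=\frac38$, and the middle angle $\theta'$ satisfies $\cos\theta'=\frac14$. Thus $2\theta+\theta'=\pi$, and the circuit has six chambers. Up to cyclic order and inversion its word is $g_bg_{b'}s_eg_{b'}g_bs_e$, which is the last relation. ∎

**Proposition 5.2.** *We have $A=G\rtimes\mathfrak S_5$. The group $G$ is generated by the involutions $\tau,p_e,g_b,\phi_c$, with the following defining relations, in which $r$ is a polygon:*

(a) *$[\tau,p_e]=1$; $\ [p_e,p_f]=1$ for disjoint $e,f$; $\ (p_{ij}p_{ik}p_{jk})^2=1$;*

(b) *$\tau\sigma_r\tau=\sigma_{\tau r}$; $\ p_e\sigma_rp_e=\sigma_{t_er}$ for each side $e$ of $r$;*

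(c) *$(p_e\,g_b\,g_{t_eb})^2=1$ for $e\not\subset V(b)$.*

*Proof.* Substitute $s_e=p_et_e$ in Proposition 5.1 and move the transpositions to the right. For example,
$$s_{ij}s_{jk}s_{ij}=p_{ij}p_{ik}p_{jk}\,t_{ik},\tag{5.1}$$
so the braid relation becomes the last relation in (a). Also $(p_eg_bg_{b'})^2=s_eg_{b'}g_bs_eg_bg_{b'}$.

The new relations are invariant under $\mathfrak S_5$. Hence $A=G_1\rtimes\mathfrak S_5$, where $G_1$ has the stated presentation. We have $G_1\subset G$, and $\mathfrak S_5$ acts faithfully on $D_2$. So $G_1=G$. ∎

Let $G_0\subset G$ be generated by $\tau$ and the $p_e$. Sending all $g_b$ and $\phi_c$ to 1 defines a retraction $G\to G_0$. It follows that (a) presents $G_0$ on these eleven involutions. Put
$$q_{ijk}=p_{ij}p_{ik}p_{jk}.$$

For a polygon $r$, let $W_r$ be generated by the $s_e$ with $e$ a side of $r$, and let $\Sigma_r$ be the stabilizer of $r$ in $\Sigma$. Put $Z_r=G\cap W_r\Sigma_r$. This group commutes with $\sigma_r$.

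**Lemma 5.3.** *If $r$ has $n$ sides, then $Z_r\cong\mathbb Z^{n-1}\rtimes\{\pm1\}$. For $r=b_{1234}$ it is generated by*
$$p_{12}p_{34},\qquad p_{14}p_{23},\qquad \tau q_{123},\qquad \tau q_{234}.$$
*For $r=c_0$ it is generated by the five elements $q_{i,i+1,i+2}\,p_{i+3,i+4}$, $i\in\mathbb Z/5$.*

*Proof.* Number the vertices $1,\dots,n$ cyclically. By Lemma 2.2, $W_r$ is the affine Weyl group of type $\tilde A_{n-1}$. The group $\Sigma_r$ is dihedral of order $2n$ and acts as the symmetry group of its diagram.

Realize $W_r\rtimes\Sigma_r$ on $\mathbb R^n/\mathbb R(1,\dots,1)$, with alcove $z_1\ge\dots\ge z_n\ge z_1-1$. The linear part of $s_e$ is the transposition $t_e$, and $\Sigma_r$ is generated by
$$z\mapsto(z_n+1,z_1,\dots,z_{n-1}),\qquad z\mapsto(-z_n,\dots,-z_1).$$
So the group is $\Lambda\rtimes(\mathfrak S_n\times\{\pm1\})$, where $\Lambda$ is the image of $\mathbb Z^n$. On these generators the map $A\to A/G=\mathfrak S_5$ agrees with the projection to $\mathfrak S_n$. Hence $Z_r=\Lambda\rtimes\{\pm1\}$.

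Let $v_e$ be the vertex of the alcove opposite to the mirror of $s_e$. By (5.1), each listed element has the form $w\gamma$, where $\gamma\in\Sigma_r$ exchanges two sides $e,f$, and $w$ is a product of reflections belonging to the other sides. So the element lies in $Z_r$ and exchanges $v_e$ and $v_f$. It is therefore the map $z\mapsto v_e+v_f-z$.

For the quadrangle the pairs $\{e,f\}$ are
$$\{23,14\},\quad\{12,34\},\quad\{34,14\},\quad\{12,14\}.$$
For the pentagon they are the cyclic shifts of $\{34,51\}$. In both cases they form a connected graph, with the sides as vertices, that contains an odd cycle. Any two sides are thus joined by a walk of even length. Consequently the listed elements generate all translations by $v_e-v_f$, and these generate $\Lambda$. ∎

For $m=1,\dots,5$, put $b_m=b_{ijkl}$, where $i<j<k<l$ are the indices other than $m$. Put $g_m=g_{b_m}$ and $\phi=\phi_{c_0}$. For $m<n$ put
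$$h_{mn}=p_{m,n-1}\cdots p_{m,m+2}\,p_{m,m+1},$$
with $h_{m,m+1}=1$.

**Theorem 5.4.** *The group $G$ is generated by the 17 elements $\tau$, $p_{ij}$, $g_1,\dots,g_5$, $\phi$, with the following 87 defining relations.*

| | relations | number |
|---|---|---|
| (1) | the square of each generator is 1 | 17 |
| (2) | $[\tau,p_{ij}]=1$ | 10 |
| (3) | $[p_{ij},p_{kl}]=1$ for disjoint $ij$, $kl$ | 15 |
| (4) | $q_{ijk}^2=1$ for $i<j<k$ | 10 |
| (5) | $g_m$ commutes with $p_{ij}p_{kl}$, $p_{il}p_{jk}$, $\tau q_{ijk}$, $\tau q_{jkl}$, where $i<j<k<l$ are the indices other than $m$ | 20 |
| (6) | $\phi$ commutes with $q_{i,i+1,i+2}\,p_{i+3,i+4}$ for $i\in\mathbb Z/5$ | 5 |
| (7) | $(p_{mn}\,g_m\,h_{mn}g_nh_{mn}^{-1})^2=1$ for $m<n$ | 10 |

*Proof.* Form a graph whose vertices are the polygons. Join $r$ to $\tau r$ with label $\tau$, and to $t_er$ with label $p_e$ for each side $e$ of $r$. Adjacent transpositions generate the symmetric group, so the graph has six components. Take $b_1,\dots,b_5,c_0$ as their base points.

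The label of a path is the product of its labels from right to left. If a path from $r_0$ to $r$ has label $h$, then $\sigma_r=h\sigma_{r_0}h^{-1}$ by Proposition 5.2(b). Moving $m$ past $m+1,\dots,n-1$ gives a path from $b_n$ to $t_{mn}b_m$ with label $h_{mn}$. So (7) is relation (c) for $e=mn$, $b=b_m$. Relations (5) and (6) hold by Lemma 5.3. Thus the group $G'$ defined by the table maps onto $G$. We construct the inverse map.

The label of a path from $r_0$ to $r$ has the form $\gamma w$, with $w\in W_{r_0}$, $\gamma\in\Sigma$ and $\gamma r_0=r$. This follows by induction from
$$p_e\gamma w=(t_e\gamma)(s_{\gamma^{-1}e}w).$$
Hence the label of a closed path lies in $Z_{r_0}$. By Lemma 5.3 it equals, in $G_0$, a product of the words listed in (5) or (6). Since (1)–(4) present $G_0$, this label commutes with $\sigma_{r_0}$ in $G'$.

We can therefore define $\sigma_r=h\sigma_{r_0}h^{-1}\in G'$ using any path from the base point. These involutions satisfy (b).

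It remains to check (c) in $G'$. The relations for $(e,b)$ and $(e,t_eb)$ are equivalent. So let $e=mn$ with $m<n$, and let $b$ omit $m$. Write $b=b_{njkl}$. For $f=jk$ or $kl$, the element $p_f$ commutes with $p_e$, and $f$ is a side of both $b$ and $t_eb$. Conjugation by $p_f$ thus turns the relation for $(e,b)$ into that for $(e,t_fb)$. These moves produce all orders of $j,k,l$. So all six relations follow from (7). ∎

**Theorem 5.5.** *The abelianization of $G$ is $(\mathbb Z/2)^{17}$, and $H_2(G,\mathbb F_2)$ has dimension 87. A presentation of $G$ with $d$ generators and $\ell$ relations has $d\ge17$ and $\ell\ge d+70\ge87$.*

*Proof.* Write $G=F/R$, with $F$ free on the 17 generators, and put $\Phi=F^2[F,F]$. All relators lie in $\Phi$, and they include the squares of the generators. This gives the abelianization. Hopf's formula then gives $H_2(G,\mathbb F_2)=R/R^2[F,R]$.

This space is spanned by the 87 relators. We show that their images in $\Phi/\Phi^2[F,\Phi]$ are independent. The latter space has as a basis the squares of the generators and their pairwise commutators. Dividing by the relators (1) leaves $\bigwedge^2\mathbb F_2^{17}$. There a commutator becomes a wedge product. The square of a word becomes the sum of the pairwise wedge products of the generators occurring in it an odd number of times.

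Each relator (7) is the only one involving $g_m\wedge g_n$. The relators (2), (3), (4) involve mutually disjoint sets of basis elements, none containing $g_m$ or $\phi$. The relators (5) and (6) become $g_m\wedge z$ and $\phi\wedge z$, where $z$ runs over the listed words.

In (5) the four vectors $z$ are independent: the first is nonzero, and $p_{il},p_{ik},p_{jl}$ occur only in the second, third and fourth respectively. In (6) the five vectors are independent, since $p_{i,i+2}$ occurs only in the $i$-th. So the dimension is 87.

Let $K$ be the two-dimensional complex of any finite presentation of $G$. Then $H_1(K,\mathbb F_2)$ has dimension 17, so $d\ge17$. Also $H_2(K,\mathbb F_2)$ maps onto $H_2(G,\mathbb F_2)$. The Euler characteristic of $K$ gives $\ell-d\ge87-17$. ∎

## 6. Finite subgroups and cohomological dimension

**Proposition 6.1.** *Every finite subgroup of $G$ is isomorphic to $(\mathbb Z/2)^j$ with $j\le3$. The subgroup $\langle\tau,p_{12},p_{34}\rangle$ has order 8.*

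*Proof.* A finite subgroup $F$ fixes an interior point $x$ of $P$. Since $G$ is transitive on the chambers in $P$, we may assume that $x\in P'$.

Let $r\in\mathcal R$ be orthogonal to $x$, and let $\gamma\in F$ act on $D$ by $\varepsilon=\pm1$. The vector $r-\varepsilon\gamma r$ lies in $S$ and in the negative definite space $x^\perp$. Its square is an even integer in $[4r^2,0]$. It is not $-2$, since $x$ is interior to $P$. Hence $\gamma r=\varepsilon r$ if $r$ is a polygon, and $\gamma r=\pm r$ if $r=a_e$.

Let $F^+\subset F$ be the subgroup with $\varepsilon=1$, and let $J$ be the set of edges $e$ with $a_e\cdot x=0$. The sign by which $\gamma$ acts on $a_e$ is the same for adjacent edges of $J$, and $J$ has at most two components. This gives a homomorphism $F^+\to\{\pm1\}^2$.

An element of its kernel fixes $x$ and the vectors of all walls of $P'$ through $x$. So it preserves $P'$ and lies in $\Sigma\cap G=\langle\tau\rangle$. It is trivial, because $\tau$ acts as $-1$ on $D$. Thus $|F|\le8$. The square of any element of $F$ lies in this kernel, so $F$ has exponent at most 2. The last assertion follows from Theorems 5.4 and 5.5. ∎

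**Proposition 6.2.** *The group $G$ contains $\mathbb Z^5$ and has virtual cohomological dimension 5.*

*Proof.* The subgroup $\mathbb Z^4\subset Z_{c_0}\subset G_0$ commutes with $\tau$ and $\phi$. The element $(\tau\phi)^2=\phi_{\tau c_0}\phi_{c_0}$ has infinite order, since $c_0\cdot\tau c_0=\frac23$ means that the two mirrors are parallel. It is killed by the retraction to $G_0$. So $G\supset\mathbb Z^5$.

We claim that a point $x\in P'$ interior to $P$ lies on at most five walls. Any nonempty sum of vectors of $\mathcal R\cap x^\perp$ has positive product with $\omega$, so it is nonzero and has negative square. Define $J$ as above. It contains no cycle and no three edges with a common vertex, since the corresponding sum of the $a_e$ would have square 0. Thus $J$ is a disjoint union of paths, and $|J|\le4$.

We may therefore assume that $x^\perp$ contains at least two polygons. By Lemmas 2.2 and 2.3(b), any two of them are as in case (v). Three such would be $b,t_{im}b,t_{jm}b$, where $m\notin V(b)$ and $t_{ij}t_{im}b=t_{jm}b$. This is impossible, because the stabilizer of $b$ in $\mathfrak S_5$ consists of even permutations. So there are exactly two, $b$ and $b'$.

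If $|J|=4$, then $J$ is a path through all five vertices. The vector $a=\sum_{e\in J}a_e$ then satisfies
$$a^2=-1,\qquad a\cdot b\ge\tfrac12,\qquad a\cdot b'\ge\tfrac12.$$
As $(b+b')^2=-1$, we get $(a+b+b')^2\ge0$, a contradiction. This proves the claim.

The interior of $P$ is thus a union of open faces of chambers, all of codimension at most 5. It deformation retracts onto the dual cell complex. This complex is contractible of dimension at most 5, and $G$ acts on it with finite stabilizers. A torsion-free subgroup of finite index in $G\subset GL_{16}(\mathbb Z)$ acts freely on it, which gives the upper bound. ∎

## 7. Automorphisms of a Hessian quartic surface

Call $H$ *nonspecial* if the proper transform of every line and every conic on $H$ has its class in $S$.

**Lemma 7.1.** *The lattice $S$ is primitive in $\operatorname{Pic}(X)$. In particular, if $\rho=16$, then $\operatorname{Pic}(X)=S$ and $H$ is nonspecial. If $H$ is nonspecial, every interior point of $P$ is ample.*

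*Proof.* A vector of $\operatorname{Pic}(X)\cap S_{\mathbb Q}$ lies in $S^*$ and has even square. If it is not in $S$, then by Lemma 2.3(c) some $\mathfrak S_5$-translate of $a_{12}-a_{34}$ lies in $\operatorname{Pic}(X)$. This is a root orthogonal to the ample class $\omega$, which contradicts Riemann–Roch.

Let $H$ be nonspecial. Suppose that a root $E\in\operatorname{Pic}(X)\setminus S$ has orthogonal projection $v\in S^*$ with $v^2<0$. Then $v^2\ge-2$. Also $v\notin S$, since otherwise $v^2=-2$ and $E=v$.

Let $v'\equiv v\pmod S$ be an $\mathfrak S_5$-translate of one of the vectors (2.4). The squares of $v$ and $v'$ are congruent modulo 2 and lie in $[-2,0)$, so they are equal. Hence $E'=E-v+v'$ is a root outside $S$ with projection $v'$. Since $E'\cdot\omega\ne0$, the vector $v'$ is of one of the last three kinds. So $E'$ is effective and $E'\cdot\eta\le2$. Its components are lines, conics and curves $N_e$. Thus $E'\in S$, a contradiction.

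The projection of any root outside $S$ therefore has nonnegative square, and it is nonzero because $\omega$ is ample. So no root of $\operatorname{Pic}(X)$ is orthogonal to an interior point of $P$. The interior of $P$ is connected and contains $\omega$, so it lies in the ample cone. ∎

The hypotheses of this lemma are met in every characteristic.

**Lemma 7.2.** *If the four ratios $\lambda_i/\lambda_5$ are algebraically independent over the prime field, then $\rho=16$. Over any $k$, the surface $H$ is nonspecial for all $\lambda$ in a nonempty Zariski open set.*

*Proof.* Take $\lambda$ as in the first assertion. No sum $\sum\pm\sqrt{\lambda_i}$ vanishes, so $H$ has only ten singular points. We claim that
$$c_1:\operatorname{Pic}(X)\otimes k\to H^1(X,\Omega^1)$$
is injective. In characteristic 0 this follows from Hodge theory.

In characteristic $p$, Frobenius acts on $H^2(X,\mathcal O)=H^2(H,\mathcal O)$ through the constant term of
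$$\Bigl(\sum y_i\Bigr)^{p-1}\Bigl(\sum\lambda_i/y_i\Bigr)^{p-1}.$$
This is a homogeneous polynomial in $\lambda$ containing $\lambda_1^{p-1}$ with coefficient 1. So $X$ is ordinary, and $H^1(X,\Omega^1_{\log})\otimes k\cong H^1(X,\Omega^1)$ by [BK], Proposition 7.3. The claim follows, since $\operatorname{Pic}(X)/p$ embeds in $H^1(X,\Omega^1_{\log})$.

Hence the formal deformation space of $X$ together with all its line bundles has tangent space of dimension $20-\rho$. These line bundles are defined over a finite extension of the field generated by the ratios. So $X$ and its line bundles extend over a four-dimensional base that is quasi-finite over the space of ratios.

Along a formal arc in this base on which the deformation is trivial, the ratios are constant. Indeed, they are determined by the surface with its twenty labelled curves, and these curves are rigid. Such an arc is therefore constant. So the classifying map has a zero-dimensional closed fibre, and $4\le20-\rho$. Thus $\rho=16$.

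The lines and conics in the family (0.1) are parametrized by a scheme of finite type. On the geometric generic fibre they are finite in number and have classes in $S$. The same then holds over a nonempty open set. ∎

**Theorem 7.3.** *Let $H$ be a Hessian quartic* (0.1) *with ten singular points, over an algebraically closed field of any characteristic. If $\rho=16$, then the action on $\operatorname{Pic}(X)$ identifies $\operatorname{Bir}(H)$ with $G$. Consequently:*

(a) *$\operatorname{Bir}(H)$ has the presentation of Theorem 5.4, with 17 generators and 87 relations;*

(b) *it cannot be generated by fewer than 17 elements, nor presented with fewer than 87 relations;*

(c) *its finite subgroups are elementary abelian of order dividing 8, and its virtual cohomological dimension is 5.*

*More generally, if $H$ is nonspecial, the stabilizer of $S$ in $\operatorname{Bir}(H)$ is isomorphic to $G$.*

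*Proof.* By Lemma 7.1 and Sections 5 and 6, it suffices to prove the last assertion. Let $B$ be the stabilizer of $S$. Automorphisms preserve ampleness, so restriction gives a homomorphism $B\to A$.

*The image contains $G$.* Let $\gamma\in G$. By Lemma 7.1, $\gamma\omega$ is ample. If $k=\mathbb C$, then $\gamma$ extends to $H^2(X,\mathbb Z)$ by $\pm1$ on $S^\perp$. This is a Hodge isometry taking an ample class to an ample class. By the Torelli theorem [PS] it is induced by an automorphism. The Lefschetz principle gives the same conclusion in characteristic 0.

In characteristic $p$, lift the $\lambda_i$ to the Witt ring of $k$. Blowing up the ten sections of nodes gives a smooth projective lift of $X$ with its twenty curves. The classes $\omega$ and $\gamma\omega$ are relatively ample. As above, $\gamma$ is induced by an automorphism of the generic fibre, after a finite base change.

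We apply the theorem of Matsusaka and Mumford ([MM], Theorem 2). For smooth polarized families over a discrete valuation ring with nonruled special fibres, it says that an isomorphism of the polarized generic fibres extends to the families. So $\gamma$ is induced by an automorphism of $X$.

*The map is injective with image $G$.* First we show that the $\lambda_i$ are distinct. Suppose that $\lambda_1=\lambda_2$. Choose a nonzero solution of
$$z_3+z_4+z_5=0,\qquad \lambda_3z_4z_5+\lambda_4z_3z_5+\lambda_5z_3z_4=0.$$
All three $z_i$ are nonzero. The line $(s,-s,tz_3,tz_4,tz_5)$ lies on $H$. Its proper transform meets $T_{12}$ and $N_{12}$ once and misses the other eighteen curves. Its projection to $S^*$ is therefore $a_{12}\notin S$, although $H$ is nonspecial.

Now let an element of $B$ induce $\sigma\in\mathfrak S_5$. It preserves $\eta$, so it is a projective transformation permuting the five planes $y_i=0$ by $\sigma$. Since $\sum y_i=0$ is the only linear relation among the $y_i$, it is the permutation $\sigma$ of the coordinates. The case $\sigma=1$ proves injectivity.

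If the image were larger than $G$, then by Proposition 5.2 it would contain some $\sigma\in\mathfrak S_5$ of prime order. Invariance of $H$ gives $\lambda_{\sigma(i)}=\zeta\lambda_i$ for a constant $\zeta$. The $\lambda_i$ are distinct, so $\zeta\ne1$ and $\sigma$ has no fixed point. Thus $\sigma$ is a 5-cycle and $\zeta^5=1$. After renumbering and scaling, $\lambda_i=\zeta^i$. The point $y_i=\zeta^{3i}$ then lies on $H$ and satisfies $y_i^2=\lambda_i$. It is an eleventh singular point, a contradiction. ∎
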